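# A short proof of the Koutsianas–Tzanakis theorem on $x^k+(x+1)^k=y^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koutsianas and Tzanakis proved that $x^k+(x+1)^k=y^n$ with $n\ge3$ has only trivial solutions when $k\equiv2\pmod 4$ and $6\le k\le100$. We prove this without the modular method, linear forms in logarithms or machine computation. Two congruences and a pigeonhole argument leave nine cases, each settled by one line of arithmetic.

## 1. Introduction

**Theorem** (Koutsianas–Tzanakis [KT]). *Let $k\equiv 2\pmod 4$ and $6\le k\le 100$. If integers $x,y,n$ with $n\ge 3$ satisfy*
$$x^k+(x+1)^k=y^n,$$
*then $x\in\{-1,0\}$.*

**Previous work.** To my knowledge, the proof in [KT] is the only one. It starts from the known solution of $X^2+1=2Y^n$ and treats $n\le7$ by solving Thue equations by computer. It then bounds $n$ by linear forms in logarithms, with bounds up to about $3\cdot10^7$. The remaining exponents are eliminated using Frey curves, modularity, level lowering and a sieve that runs for about nine hours. Pintér [P] has since simplified the initial factorization and proved $n<216k\log^2(2500k)$ for all even $k$, again by linear forms in logarithms.

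**What is new.** We give a different and much shorter proof. The essential case is that $n$ is an odd prime and that a prime $p\equiv1\pmod4$ divides both $k$ and $x^2+(x+1)^2$. In this case we prove two statements.

1. We have $2^{n-1}\equiv1\pmod p$, and $n$ satisfies a second congruence involving Fermat quotients (Proposition 1).
2. We have $n\le\max\{32,\,4(p-1)\}\le160$ (Proposition 2).

A table of nine rows then finishes the proof.

**Quoted results.** Nothing from [KT] or [P] is used. Apart from textbook number theory, we quote two classical facts.

**(L)** The equation $X^2+1=2Y^4$ in positive integers implies $X\in\{1,239\}$ (Ljunggren [L]).

**(H)** For $p=5,13,17,29,37,41$, the class number of $\mathbb Q(e^{2\pi i/p})$ is $1,1,1,8,37,11^2$, respectively (Kummer and Masley [Ma]; see the tables in [W]).

Fact (L), on which [KT] also relies, is needed only for $n=4$.

**Credit for ideas.** The argument for $X^2+1=2Y^n$ with $n$ odd, included for completeness, is essentially Störmer's [S]. Factoring over $\mathbb Z[i]$ is the usual first step for equations of this shape; see, for example, [AS]. Section 4 adapts the pigeonhole and norm argument that Mihăilescu [Mi], following Bugeaud and Hanrot [BH], used for Catalan's equation; see Bilu's account [B].

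## 2. Reduction, and the exponent 4

We use the following elementary fact.

**(E)** Let $U,V$ be coprime positive integers and $p$ an odd prime. Then $U+V$ and $(U^p+V^p)/(U+V)$ have no common prime factor except possibly $p$. If $p\mid U+V$, then $p$ divides the quotient exactly once.

Suppose the theorem is false. Replacing $x$ by $-1-x$ if necessary, we may assume $x\ge1$. We may also assume that $n$ is $4$ or an odd prime. Put
$$A=x+1,\qquad B=x,\qquad X=A+B=A^2-B^2,\qquad N=A^2+B^2,$$
so that $X^2+1=2N$. Let $m$ be the least positive divisor of $k/2$ such that
$$A^{2m}+B^{2m}=w^n \tag{1}$$
for some positive integer $w$. Then $w>1$, $\gcd(w,AB)=1$, and every prime factor of $w$ is $\equiv1\pmod 4$.

Every prime $p\mid m$ divides $w$. Otherwise, by (E), $A^{2m/p}+B^{2m/p}$ would be coprime to its cofactor in (1). It would then be an $n$th power, contrary to the choice of $m$. Since $m\le49<5\cdot13$, either $m=1$ or
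$$m\in\{p,p^2\},\qquad p\mid w,\qquad p\in\{5,13,17,29,37,41\}. \tag{2}$$

For $p\nmid u$, let $q(u)\in\mathbb F_p$ be the Fermat quotient $(u^{p-1}-1)/p \bmod p$. It depends only on $\pm u \bmod p^2$ and satisfies
$$q(uv)=q(u)+q(v),\qquad q(tp-u)=q(u)+t/u. \tag{3}$$
In particular, $q$ vanishes on $p$th powers. Let $f$ be the order of $2$ modulo $p$. In Table 1, the last row follows from the row above it by (3).

**Table 1.**

| $p$ | 5 | 13 | 17 | 29 | 37 | 41 |
|---|---|---|---|---|---|---|
| $f$ | 4 | 12 | 8 | 28 | 36 | 20 |
| $2^{f/2}$ | $p-1$ | $5p-1$ | $p-1$ | $565p-1$ | $7085p-1$ | $25p-1$ |
| $q(2)$ | 3 | 3 | 13 | 1 | 1 | 23 |

**The exponent $n=4$.** Suppose first that (2) holds. The Pythagorean triple $(A^m,B^m,w^2)$ is primitive, so
$$\{A^m,B^m\}=\{u^2-v^2,\,2uv\},\qquad w^2=u^2+v^2,$$
with $u,v$ coprime and of opposite parity. Let $t$ be the odd one of $u,v$. It is a $p$th power, because $2uv$ is. The $p$th power $u^2-v^2$ is congruent to $\pm2t^2$ modulo $w^2$, and hence modulo $p^2$. Thus $q(2)=0$, contrary to Table 1.

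If $m=1$, then $X^2+1=2w^4$, and (L) gives $x=119$. Put $e=k/2\ge3$. The original equation gives $119^e=u^2-v^2$ and $120^e=2uv$, with $u>v>0$ coprime. The coprime factors $u\pm v$ of $7^e17^e$ satisfy $u+v\ge17^e$ and $u-v\le7^e$. Hence
$$2\cdot120^e=(u+v)^2-(u-v)^2\ge289^e-49^e>240^e,$$
which is false.

From now on, $n$ is an odd prime.

## 3. Two congruences

The Gaussian integers $A^m\pm iB^m$ are coprime, and every unit of $\mathbb Z[i]$ is an $n$th power. So (1) gives
$$A^m+iB^m=(a+bi)^n,\qquad a^2+b^2=w,$$
with $a,b$ coprime and of opposite parity.

For integers $u,v$ we have $\operatorname{Re}(u+vi)^n=uR(u,v)$, where
$$R(u,v)=\sum_{j=0}^{(n-1)/2}\binom n{2j}u^{n-1-2j}(-v^2)^j .$$
This formula shows that
$$R(u,v)\equiv(2u)^{n-1}\pmod{u^2+v^2},\qquad R(u,v)\equiv\pm nv^{n-1}\pmod{u^2}. \tag{4}$$

Let $\eta=1+i$ if $n\equiv1\pmod4$, and $\eta=1-i$ otherwise. Then $\eta^n=\pm2^{(n-1)/2}(1+i)$. Write $\eta(a+bi)=c+si$, so that $c$ is odd and $c^2+s^2=2w$. Taking the real part of $(c+si)^n$ gives
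$$c\,R(c,s)=\pm2^{(n-1)/2}(A^m-B^m),\qquad\text{and so}\qquad c\mid A^m-B^m. \tag{5}$$

**The case $m=1$.** Here (5) gives $c=\pm1$. Put $D=2w=s^2+1$ and $Y=w^{(n-1)/2}>1$. Then $X^2-DY^2=-1$, and the fundamental solution of this Pell equation is $|s|+\sqrt D$. Hence $X+Y\sqrt D=(|s|+\sqrt D)^j$ for some odd $j\ge3$, and
$$Y=js^{j-1}+\sum_{t=1}^{(j-1)/2}\frac{j}{2t+1}\binom{j-1}{2t}s^{j-1-2t}D^t>j .$$
Any prime $\ell\mid Y$ divides $D$ but not $s$, and $\ell^t\ge5^t>2t+1$. So every term under the summation sign has $\ell$-adic valuation greater than $v_\ell(j)$, and therefore $v_\ell(Y)=v_\ell(j)$. Thus $Y\mid j$, a contradiction.

From now on, (2) holds.

**Proposition 1.**

(i) *We have $n\equiv1\pmod f$.*

(ii) *Either $n\equiv1\pmod p$, or else $n\ne p$ and $n\,q(n)=2(n-1)\,q(2)$ in $\mathbb F_p$.*

*Proof.* (i) Let $\ell$ be a prime factor of $A^m-B^m$. The order of $A/B$ modulo $\ell$ divides $m$, and it is not $1$ because $A-B=1$. Hence $\ell\equiv1\pmod p$. So $A^m-B^m$ and its divisor $c$ are both $\equiv\pm1\pmod p$.

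Since $p\mid c^2+s^2$, equations (4) and (5) now give $2^{n-1}\equiv\pm2^{(n-1)/2}\pmod p$. Thus $2^{(n-1)/2}\equiv\pm1$, and $2^{n-1}\equiv1\pmod p$.

(ii) Take $u+vi=-i(a+bi)^2$. Then $u=2ab$, $\gcd(u,v)=1$ and $u^2+v^2=w^2$. Write $R=R(u,v)$. Taking real parts in $(u+vi)^n=\pm i(A^m+iB^m)^2$ gives
$$ab\,R=\pm(AB)^m,$$
which is a $p$th power prime to $p$.

Let $d=\gcd(ab,n)\in\{1,n\}$. By the second congruence in (4), $d\mid R$ and $R/d$ is coprime to $ab$. So $dab$ and $R/d$ are coprime, and both are $p$th powers prime to $p$. Hence $q(ab)=-q(d)$ and $q(R)=q(d)$.

The first congruence in (4) gives $R\equiv(4ab)^{n-1}\pmod{p^2}$. Applying $q$, we obtain $q(d)=(n-1)\bigl(2q(2)-q(d)\bigr)$, that is,
$$n\,q(d)=2(n-1)\,q(2).$$
If $d=1$, then $p\mid n-1$, because $q(2)\ne0$. If $d=n$, we have the second alternative. ∎

## 4. A bound for the exponent

**Proposition 2.** *We have $n\le\max\{32,\,4(p-1)\}$.*

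*Proof.* Suppose not. Let $\zeta=e^{2\pi i/p}$, and let $\mathcal N$ be the norm from $\mathbb Q(\zeta)$ to $\mathbb Q$. Since $n>p$, fact (H) shows that $n$ does not divide the class number of $\mathbb Q(\zeta)$. We shall construct a nonzero algebraic integer of norm less than $1$.

*Step 1: factorization.* By Fermat's little theorem, $N\equiv w^n\equiv0\pmod p$. Put $F=(A^{2p}+B^{2p})/N$ and write $w^n=NFG$, so that $G=1$ if $m=p$. By (E), no prime other than $p$ divides two of $N,F,G$. Also by (E), $v_p(F)=1$ and $v_p(G)\le1$. Therefore
$$F=pz^n,\qquad p\nmid z,\qquad p^{n-2}\mid N$$
for some positive integer $z$.

For $1\le j\le p-1$, consider the conjugate algebraic integers
$$\mu_j=\frac{A^2+\zeta^jB^2}{1-\zeta^j}=\frac{N}{1-\zeta^j}-B^2=\frac{X+iN\cot(\pi j/p)}2 . \tag{6}$$
Their product is $F/p=z^n$. They are pairwise coprime. Indeed, for $j\neq l$ the difference $\mu_j-\mu_l$ is a unit times $N/(1-\zeta)$, so a common prime ideal factor would divide both $N$ and $B$.

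Hence $(\mu_1)$ is the $n$th power of an ideal. This ideal is principal, because $n$ is prime to the class number. Every unit of $\mathbb Z[\zeta]$ is a real unit times a power of $\zeta$ [W, Proposition 1.5], and $\zeta$ is an $n$th power. So
$$\mu_1=\varepsilon\rho^n,\qquad \varepsilon\text{ a real unit},\qquad \rho\in\mathbb Z[\zeta],\qquad \mathcal N(\rho)=z.$$
Let $\rho_j$ be the image of $\rho$ under $\zeta\mapsto\zeta^j$, and put $Z=z^{1/(p-1)}$. Since $z^n<N^{p-1}$, we have
$$Z^n<N. \tag{7}$$

*Step 2: $Z$ is large.* The number
$$\varepsilon(\rho^n-\bar\rho^{\,n})=\mu_1-\bar\mu_1=N\,\frac{1+\zeta}{1-\zeta}$$
is nonzero and divisible by $p^{n-3}$. Modulo $1-\zeta$, the only prime above $p$, we have $\rho\equiv\bar\rho$, and hence
$$\frac{\rho^n-\bar\rho^{\,n}}{\rho-\bar\rho}\equiv n\rho^{n-1}\not\equiv0 .$$
So $p^{n-3}$ divides $\rho-\bar\rho$. Taking norms and using $|\rho_j-\bar\rho_j|\le2|\rho_j|$, we get $p^{n-3}\le2Z$. Since $n-3>p+2$, it follows that
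$$Z>2^{p+1}. \tag{8}$$

*Step 3: pigeonhole.* Let $g=(p-1)/2$. For $1\le j\le g$, put $\beta_j=-\rho_j/\bar\rho_j$. By (6),
$$\beta_j^{\,n}=-\frac{\mu_j}{\bar\mu_j}=\frac{1-i\tau_j}{1+i\tau_j},\qquad\text{where}\quad \tau_j=\frac XN\tan\frac{\pi j}p .$$
Here $0<\tan(\pi j/p)\le\cot\frac{\pi}{2p}<p$. So we can write
$$\beta_j=e^{i(2\pi t_j+\varphi_j)/n},\qquad t_j\in\mathbb Z,\qquad |\varphi_j|<2pX/N .$$

Define the integer $r$ by $4gr<n\le4g(r+1)$. By our assumption on $n$, either $g=2$ and $r\ge4$, or $g\ge6$ and $r\ge2$. In both cases $(g-1)r(r-1)\ge2r+4$.

Consider the vectors $\theta\in\mathbb Z^g$ with $\sum|\theta_j|\le r$ and at most two nonzero coordinates. Their number is
$$1+2gr+4\binom g2\binom r2\ \ge\ 1+4g(r+1)\ >\ n.$$
So two of them give the same value of $\sum\theta_jt_j$ modulo $n$. Their difference is a vector $\theta\ne0$ with
$$\sum|\theta_j|\le2r,\qquad \sum\theta_jt_j\equiv0\pmod n .$$
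Put $\beta=\prod\beta_j^{\theta_j}=\exp\bigl(\tfrac in\sum\theta_j\varphi_j\bigr)$. Then
$$|\beta-1|<\frac{4rp}{n}\cdot\frac XN<\frac pg\cdot\frac XN\le\frac{5X}{2N}.$$
Using $X^2<2N$ and (7), we obtain
$$|\beta-1|^2<16\,Z^{-n}. \tag{9}$$

*Step 4: the norm.* We have $\beta=\pm\gamma/\bar\gamma$, where $\gamma$ is a product of at most $2r$ conjugates of $\rho$. Hence
$$\mathcal N(\gamma)\le z^{2r}=Z^{4gr}\le Z^{n-1}.$$
The numbers $\rho_1,\dots,\rho_g,\bar\rho_1,\dots,\bar\rho_g$ are pairwise coprime, and by (8) they are not units. Since $\theta\neq0$, it follows that $\beta\ne1$. Thus $\bar\gamma(\beta-1)$ is a nonzero algebraic integer.

All conjugates of $\beta$ have absolute value $1$. We bound the two factors $\beta-1$ and $\bar\beta-1$ of $\mathcal N(\beta-1)$ by (9), and each of the other $p-3$ factors by $2$. This gives
$$1\le\bigl|\mathcal N\bigl(\bar\gamma(\beta-1)\bigr)\bigr|<Z^{n-1}\cdot2^{p-3}\cdot16\,Z^{-n}=\frac{2^{p+1}}Z,$$
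contrary to (8). ∎

## 5. End of the proof

We now know that $n$ is a prime with $n\equiv1\pmod f$ and $n\le\max\{32,4(p-1)\}$.

Since $4\mid f$, the alternative $n\equiv1\pmod p$ in Proposition 1(ii) would give $n\equiv1\pmod{4p}$. Within our range this forces $(p,n)=(5,21)$, and $21$ is not prime. Therefore $n\ne p$ and
$$n\,q(n)=2(n-1)\,q(2)\quad\text{in }\mathbb F_p. \tag{10}$$

Table 2 lists all primes $n\ne p$ in the range with $n\equiv1\pmod f$. There are none for $p=29$. In each row, $q(n)$ follows from the stated identity, (3) and Table 1.

**Table 2.** The last three columns are taken modulo $p$.

| $p$ | $n$ | identity | $q(n)$ | $n\,q(n)$ | $2(n-1)\,q(2)$ |
|---|---|---|---|---|---|
| 5 | 13 | $n=3p-2$ | 2 | 1 | 2 |
| 5 | 17 | $n=5p-8$ | 4 | 3 | 1 |
| 5 | 29 | $n=6p-1$ | 1 | 4 | 3 |
| 13 | 37 | $n=3p-2$ | 11 | 4 | 8 |
| 17 | 41 | $n^2=99p-2$ | 10 | 2 | 3 |
| 37 | 73 | $n=2p-1$ | 2 | 35 | 33 |
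| 37 | 109 | $n=3p-2$ | 21 | 32 | 31 |
| 41 | 61 | $2n=3p-1$ | 21 | 10 | 13 |
| 41 | 101 | $n^2=249p-8$ | 27 | 21 | 8 |

The last two columns differ in every row, contradicting (10). This proves the theorem. ∎
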